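\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\CPSH}{\mathrm{CPSH}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\relint}{\mathrm{relint}}

\begin{document}

\title{On the failure of the tropical Calabi--Yau theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amini, Piquerez and Wu proved that the tropical Monge--Amp\`ere equation is not
always solvable on a generic compact tropical variety of dimension at least two.
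This note gives a short proof of their theorem in its full generality.

The main step is to find a small number of points of a tropical fan that sum to
zero. We obtain them from a dimension count on a Cartesian power of the fan, which
replaces the topological construction of the original proof. A maximum principle
then yields a finitely supported measure for which there is no solution.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By Yau's theorem \cite{Yau78}, every smooth volume form of the right mass on a
compact K\"ahler manifold comes from a metric in a prescribed K\"ahler class.
Boucksom, Favre and Jonsson \cite{BFJ15} proved a counterpart on Berkovich spaces.
Since these spaces are limits of tropical varieties, one might expect a tropical
version to hold as well. Amini, Piquerez and Wu \cite{APW26} discovered that it
generically fails in dimension at least two. Our aim is to give a short proof of
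this result.

\subsection{Tropical Monge--Amp\`ere equations}
The genericity assumption is the following. The remaining terminology is recalled
in Section~\ref{sec:prelim}.

\begin{definition}[{\cite[Def.~11.1]{APW26}}]
Let $Z$ be a two-dimensional tropical fan whose linear span $E$ has dimension $n$.
Then $Z$ \emph{satisfies} (G) if $n\ge3$ and the image of $Z$ in $E/F$ is
two-dimensional for every subspace $F\subset E$ of dimension $n-2$.
\end{definition}

\begin{theoremA}[Amini--Piquerez--Wu]
Let $X$ be a compact prek\"ahler tropical variety of dimension $d$, with open part
$X_o$, and let $\omega$ be a K\"ahler or strongly semipositive form on $X$. Assume
that, for some polyhedral structure, $X_o$ has a face $\sigma$ of dimension $d-2$
whose star fan satisfies \textnormal{(G)}. Then there is a probability measure
$\mu$ with finite support in $X_o$ for which the equation
\begin{equation}\label{eq:MA}
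  \MA_\omega(\varphi)=\deg(\omega^d)\,\mu,\qquad \varphi\in\CPSH_\omega(X),
\end{equation}
has no solution.
\end{theoremA}

This is \cite[Thm.~11.4]{APW26}, and it contains Theorem~C of that paper.

Here is the plan of the proof. Let $Z\subset\R^n$ be the star fan of $\sigma$. The
product $Z^{n-1}$ is a tropical fan of dimension $2n-2>n$, so it meets the kernel
of the addition map $(\R^n)^{n-1}\to\R^n$ outside the origin. This gives at most
$n-1$ nonzero points $x_i\in Z$ with sum zero. By (G), there is a convex function
that vanishes on their span and has positive Monge--Amp\`ere mass at the origin.
Extend it to a piecewise linear $\omega$-psh function $\psi$ on $X$. For every
$\varphi\in\CPSH_\omega(X)$, the maximum of $\varphi-\psi$ is attained on a fixed
finite set $S$, and thanks to the $x_i$ the origin can be left out of $S$. At a
maximum point, $\varphi$ has no more mass than $\psi$. So if we move the mass that
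$\psi$ has outside $S$ evenly onto $S$, the resulting measure admits no solution.

\subsection{Related work}
The obstruction just described is due to \cite{APW26}, as is the idea of producing
it by projecting from the span of positively dependent rays. The two lemmas of
Section~\ref{sec:PL} are the cases we need of Propositions~5.10 and~5.12 and
Lemma~9.4 there. We prove the first by the same patching as in \cite{APW26}, and
the second by the classical argument for the comparison principle \cite{BT82}.

The main difference lies in finding the rays. In \cite[\S11.4, App.~B]{APW26} this
takes six steps, involving completions of fans, perturbations of simplicial balls
and a lemma of Borsuk--Ulam type, and fans that are not connected through
codimension one need a separate argument. Proposition~\ref{prop:zerosum} replaces
all of this. Its proof is modeled on the reduction to the diagonal in intersection
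theory. See \cite{AR10,JY16} for the tropical form of that device, and for
hyperplane sections as in Lemma~\ref{lem:cut}. We also do without envelopes, the
orthogonality property, and the K\"unneth and projection formulas.

Botero, Mazzon and Pille-Schneider \cite{BMPS26} developed a parallel theory for
embedded polyhedral spaces. They give counterexamples to orthogonality in dimension
one, and on Bergman fans when the reference function is not strictly convex.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} recalls the objects appearing in Theorem~A, including the
construction of the operator $\MA_\omega$. Nothing else from \cite{APW26} is
assumed. Section~\ref{sec:PL} contains an extension lemma and a comparison lemma.
Theorem~A is proved in Section~\ref{sec:failure}.

\subsection{Notation and conventions}
\begin{itemize}
\item A \emph{tropical fan} is a rational fan of pure dimension with positive
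balanced weights. Its cones may contain lines. The same letter denotes its support.
\item $T_\eta$ is the tangent space of a polyhedron $\eta$, and $\tau\prec\eta$
means that $\tau$ is a face of $\eta$ of codimension one.
\item A function is \emph{PL} if it is continuous and affine on the cells of a
finite polyhedral subdivision. Real slopes are allowed.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Tropical varieties and psh functions}
We follow \cite[\S\S2--5]{APW26}. A tropical variety $X$ is glued, by integral
affine maps, from open subsets of products $(\R\cup\{+\infty\})^k\times Z$ with $Z$
a tropical fan. The points with finite coordinates form the dense open part $X_o$.
Near a point in the relative interior of a face $\sigma$ of $X_o$, the variety is
the product of the star fan of $\sigma$ with $\R^{\dim\sigma}$.

A continuous function $f$ is \emph{locally convex} if near each point $x$ there is
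an affine function $a\le f$ with $a(x)=f(x)$, called a \emph{support} of $f$ at $x$.
It is \emph{strictly} locally convex if one can take $a<f$ away from $x$. Local
convexity is preserved by sums and finite maxima, and implies ordinary convexity on
every segment in a chart.

A \emph{semipositive form} $\omega$ is given by \emph{local potentials}. These are
locally convex functions, piecewise smooth on $X_o$, defined up to adding affine
functions. The letter $h$ always denotes a local potential of $\omega$. The form is
\emph{K\"ahler} if its potentials are strictly locally convex, and $X$ is
\emph{prek\"ahler} if it has such a form. The set $\CPSH_\omega(X)$ consists of the
continuous functions $\varphi\colon X\to\R$ for which every $\varphi+h$ is locally
convex. A function $\psi$ is \emph{$\omega$-PL} if $\psi+h$ is PL near each point.

The definition of a \emph{strongly semipositive} form \cite[Def.~5.16]{APW26}
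includes the following extension property, which is the only part we use.
\begin{itemize}
\item[(E)] If $u$ is locally convex and PL near $x\in X_o$, then some $\omega$-PL
function $\psi\in\CPSH_\omega(X)$ satisfies $\psi+h=Cu$ near $x$, for a constant
$C>0$ and a suitable potential $h$.
\end{itemize}
We will apply (E) only to a function $u$ with rational slopes.

\subsection{Cycles and corner loci}
Let $U$ be an open subset of a tropical fan, and fix a Euclidean metric on the
ambient space. For $\tau\prec\eta$, let $v_{\eta/\tau}$ be the unit normal to
$\tau$ pointing into $\eta$. A \emph{$k$-cycle} $c$ on $U$ is a real weight on the
$k$-cells of a finite polyhedral subdivision such that
$\sum_{\eta\succ\tau}c(\eta)v_{\eta/\tau}=0$ for each $(k-1)$-cell $\tau$ meeting
$U$. The fan itself is a cycle, once the weight of each facet is multiplied by the
covolume of its lattice. The \emph{corner locus} of a PL function $f$ on $c$ is
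\begin{equation}\label{eq:corner}
  (f\cdot c)(\tau)=\sum_{\eta\succ\tau}c(\eta)\,\partial_{v_{\eta/\tau}}(f|_\eta).
\end{equation}
This operation is local and bilinear, and it vanishes when $f$ is affine. We use the
following standard facts: it is compatible with subdivision, $f\cdot c$ is a
$(k-1)$-cycle, and $f\cdot(g\cdot c)=g\cdot(f\cdot c)$. See
\cite[Prop.~3.7]{AR10}, and \cite[\S3]{BBS22} for real slopes (with the opposite
sign convention).

If $U$ has dimension $d$, we put $\MA(f)=f^d\cdot U$. This $0$-cycle does not depend
on the metric, and we regard it as a finitely supported measure.

\begin{lemma}\label{lem:basic}
Let $f$ and $g$ be PL functions on $U$.
\begin{enumerate}
\item If $f$ is locally convex and $c\ge0$, then $f\cdot c\ge0$.
\item If $f=g$ outside a compact subset of $U$, then $\MA(f)(U)=\MA(g)(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Subtract from $f$ a support at a point of $\relint(\tau)\cap U$. Then every term
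of \eqref{eq:corner} is nonnegative.

(2) We have $\MA(f)-\MA(g)=(f-g)\cdot c$ for the $1$-cycle
$c=\sum_{j=0}^{d-1}f^jg^{d-1-j}\cdot U$. An edge on which $f-g$ is affine and not
identically zero is a compact segment in $U$, and it contributes opposite masses at
its two ends.
\end{proof}

\subsection{Monge--Amp\`ere measures}\label{subsec:MA}
From now on, $X$ is a compact prek\"ahler tropical variety of dimension $d$ and
$\omega$ is a semipositive form on $X$. The operator in \eqref{eq:MA} is constructed
in two steps \cite[Thm.~5.13 and \S6.1]{APW26}.

If $\psi\in\CPSH_\omega(X)$ is $\omega$-PL, then $\MA_\omega(\psi)$ is the measure
carried by $X_o$ and given there by $\MA(\psi+h)$. Its total mass is
$\deg(\omega^d)$. (In \cite{APW26} the atoms are written as degrees in the Chow
rings of star fans. These are the same numbers, by the usual dictionary
\cite{FS97,Kat12}.)

For general $\varphi\in\CPSH_\omega(X)$, the measure $\MA_\omega(\varphi)$ is the
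weak limit of $\MA_{\omega_j}(\varphi_j)$. Here $\omega_j=\omega+\alpha_j\theta$,
with $\theta$ K\"ahler and $\alpha_j\downarrow0$, and the
$\varphi_j\in\CPSH_{\omega_j}(X)$ are $\omega_j$-PL functions converging uniformly
to $\varphi$. Thus, on a small neighborhood $U$ of any point of $X_o$, there are
locally convex PL functions $w_j$ converging uniformly to $\varphi+h$, with
\begin{equation}\label{eq:limit}
  \MA_\omega(\varphi)(V)\le\liminf_j\MA(w_j)(V)
  \qquad\text{for all open }V\subset U.
\end{equation}

\section{Piecewise linear psh functions}\label{sec:PL}

\subsection{Extension}
The first lemma lets us treat the two cases of Theorem~A together.

\begin{lemma}\label{lem:extension}
Every K\"ahler form satisfies \textnormal{(E)}.
\end{lemma}

\begin{proof}
We may assume $u(x)=0$. For each $y\in X$, strict convexity gives an open
neighborhood $U_y$ and a potential $h_y$ with $h_y(y)=0$ and $h_y>0$ on
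$\overline{U_y}\smallsetminus\{y\}$. Shrink these sets so that $u$ is defined on
$\overline{U_x}$, and $x\notin\overline{U_y}$ for $y\ne x$. Put
\[
  g_x=C_x(1+u)-h_x,\qquad g_y=C_y-h_y\quad(y\ne x),
\]
with positive constants so small that $g_y<0$ on $\partial U_y$ for all $y\in X$.
Since $g_y(y)>0$, there is a finite set $Y\ni x$ such that the sets
$\{z\in U_y\mid g_y(z)>0\}$, $y\in Y$, cover $X$. Define
\[
  \psi(z)=\max\{g_y(z)\mid y\in Y,\ z\in U_y\}>0 .
\]
The term $g_y$ does not contribute near $\partial U_y$. Hence $\psi+h$ is locally a
maximum of finitely many functions $g_y+h$, each locally convex and PL. Near $x$ we
have $\psi=g_x$, as required.
\end{proof}

\subsection{Comparison of atoms}

\begin{lemma}\label{lem:comparison}
Let $\varphi,\psi\in\CPSH_\omega(X)$, where $\psi$ is $\omega$-PL. If
$\varphi-\psi$ attains its maximum at $s\in X_o$, then
$\MA_\omega(\varphi)(\{s\})\le\MA_\omega(\psi)(\{s\})$.
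\end{lemma}

\begin{proof}
We may assume that the maximum is $0$. Work in a chart centered at $s$, and put
$v=\psi+h$. Take a small ball $U=\{\|z\|_1<3r\}$ in which $\MA(v)$ has no atom
other than possibly $s$, and let $w_j$ be as in \eqref{eq:limit}. For
$\varepsilon>0$ put $v_\varepsilon=v+\varepsilon(\|z\|_1-r)$.

The function $\varphi+h-v_\varepsilon$ equals $\varepsilon r$ at $s$, and is at most
$-\varepsilon r$ where $\|z\|_1\ge2r$. So for large $j$, the locally convex function
$\max(w_j,v_\varepsilon)$ equals $w_j$ on a fixed open neighborhood $V$ of $s$, and
equals $v_\varepsilon$ where $\|z\|_1\ge2r$. By Lemma~\ref{lem:basic},
\[
  \MA(w_j)(V)\le\MA\bigl(\max(w_j,v_\varepsilon)\bigr)(U)=\MA(v_\varepsilon)(U).
\]
Now \eqref{eq:limit} gives $\MA_\omega(\varphi)(\{s\})\le\MA(v_\varepsilon)(U)$. The
right side is a polynomial in $\varepsilon$ with constant term
$\MA(v)(U)=\MA_\omega(\psi)(\{s\})$. Let $\varepsilon\to0$.
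\end{proof}

\section{Failure of the tropical Calabi--Yau theorem}\label{sec:failure}

\subsection{A dimension count}
The proof of Theorem~A rests on the following statement.

\begin{prop}\label{prop:zerosum}
Let $Z\subset\R^n$ be a tropical fan, and let $k$ be an integer with $k\dim Z>n$.
Then there are rational points $x_1,\dots,x_k\in Z$, not all zero, with
$x_1+\dots+x_k=0$.
\end{prop}

We first check that hyperplane sections do not vanish. A \emph{fan cycle} is a cycle
whose cells are cones with apex $0$.

\begin{lemma}\label{lem:cut}
Let $c\ge0$ be a fan cycle, and let $l$ be a linear form that is not identically
zero on $\Supp(c)$. Then $|l|\cdot c$ is a nonzero nonnegative fan cycle supported
in $\Supp(c)\cap\ker l$.
\end{lemma}

\begin{proof}
The cycle is nonnegative by Lemma~\ref{lem:basic}, and it is supported in $\ker l$
because $|l|$ is locally linear elsewhere. Subdivide $c$ along $\ker l$, and put
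$\gamma(z)=e^{-\langle z,z\rangle/2}$. On a cone $\eta$ we have
$|l|=\langle b,\cdot\rangle$ for some $b\in T_\eta$, so
$|l|\gamma=-\operatorname{div}(\gamma b)$ there. Apply the divergence theorem on
each $\eta$ and sum with the weights $c(\eta)$. By \eqref{eq:corner}, we get
\[
  \sum_\tau(|l|\cdot c)(\tau)\int_\tau\gamma
  \;=\;\sum_\eta c(\eta)\int_\eta|l|\,\gamma\;>\;0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zerosum}]
With the product weights, $Z^k$ is a nonzero nonnegative fan cycle of dimension
$k\dim Z$. Apply Lemma~\ref{lem:cut} in turn to the $n$ coordinates of
$x_1+\dots+x_k$, skipping any that already vanishes on the support of the current
cycle. The result is a nonzero cycle of dimension at least $k\dim Z-n\ge1$,
supported in $Z^k\cap\{x_1+\dots+x_k=0\}$. So this finite union of rational cones is
not reduced to the origin, and it contains a nonzero rational point.
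\end{proof}

\subsection{A local result}

\begin{prop}\label{prop:atom}
Let $W$ be a tropical fan of dimension $d\ge1$. Let $F$ be a rational subspace of
the ambient space with $F\cap T_\eta=0$ for some facet $\eta$ of $W$. Then there is
a convex PL function $u$ with rational slopes such that $u|_F=0$ and
$\MA(u|_W)(\{0\})>0$.
\end{prop}

\begin{proof}
Choose a rational basis $y_1,\dots,y_d$ of $T_\eta$ with $y_d\in\relint(\eta)$.
Extend the dual basis to rational linear forms $l_1,\dots,l_d$ vanishing on $F$, and
put
\[
  u=|l_1|+\dots+|l_d|.
\]
Near $y_d$, the fan $W$ is the vector space $T_\eta$ with a positive weight. So by
\eqref{eq:corner}, the nonnegative $1$-cycle $c=|l_{d-1}|\cdots|l_1|\cdot W$ is,
near $y_d$, the line $\R y_d$ with a positive weight. Since $l_d(y_d)=1$,
Lemma~\ref{lem:cut} shows that $|l_d|\cdot c$ is a positive mass at $0$. It is one
of the terms in the expansion of $u^d\cdot W$, and all these terms are nonnegative.
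\end{proof}

\subsection{Proof of Theorem A}
We proceed in three steps.

\medskip\noindent\textbf{Step 1. Construction of $\psi$.}
Let $Z$ be the star fan of $\sigma$, and let $n\ge3$ be the dimension of its span.
Fix a point $x\in\relint(\sigma)$. Identify $X$ near $x$ with $W=Z\times\R^{d-2}$
near $0$, and $Z$ with $Z\times\{0\}$.

Since $2(n-1)>n$, Proposition~\ref{prop:zerosum} gives, after discarding zeros,
nonzero rational points $x_1,\dots,x_k\in Z$ with sum zero, where $2\le k\le n-1$.
Their span $F$ has dimension at most $n-2$. Condition (G), applied to an
$(n-2)$-dimensional subspace containing $F$, gives a facet $\delta$ of $Z$ with
$F\cap T_\delta=0$. Let $u$ be given by Proposition~\ref{prop:atom} for the facet
$\delta\times\R^{d-2}$ of $W$.

The form $\omega$ satisfies (E), by definition or by Lemma~\ref{lem:extension}. So
there is an $\omega$-PL function $\psi\in\CPSH_\omega(X)$ with $\psi+h=Cu$ on a
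neighborhood of $x$. Scale the $x_i$ by a common small factor, so that this
neighborhood contains the segments $[x,x_i]$. Writing $\nu=\MA_\omega(\psi)$, we have
\begin{equation}\label{eq:psi}
  \nu(\{x\})>0,\qquad\text{and}\qquad \psi+h=0\ \text{ at }x,x_1,\dots,x_k.
\end{equation}

\medskip\noindent\textbf{Step 2. A maximum principle.}
By compactness, $X$ is covered by finitely many neighborhoods of the form
$[t,+\infty]^j\times K$, with $K$ a finite union of polytopes, on which $\psi$ plus
a potential is PL. Hence $X_o$ is a finite union of polyhedra $P$ containing no
line, on each of which $\psi$ plus a potential is affine. Let $S\subset X_o$ be the
finite set consisting of $x_1,\dots,x_k$ and all vertices of these polyhedra other
than $x$. Note that $x\notin S$.

We claim that, for every $\varphi\in\CPSH_\omega(X)$, the maximum of $\varphi-\psi$
over $X$ is attained on $S$. On each $P$ this function is convex and bounded. It is
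therefore nonincreasing along rays, and largest at a vertex of $P$. As $X_o$ is
dense, the maximum over $X$ is attained on $S\cup\{x\}$. Now let $a$ be a support of
$\varphi+h$ at $x$. Convexity on $[x,x_i]$ gives $(\varphi+h)(x_i)\ge a(x_i)$. Since
$x$ is the barycenter of the $x_i$,
\[
  \frac1k\sum_{i=1}^k(\varphi+h)(x_i)\ \ge\ a(x)=(\varphi+h)(x).
\]
By \eqref{eq:psi}, it follows that $(\varphi-\psi)(x_i)\ge(\varphi-\psi)(x)$ for
some $i$. This proves the claim.

\medskip\noindent\textbf{Step 3. Construction of $\mu$.}
Put $m=\nu(X\smallsetminus S)$. Then $m\ge\nu(\{x\})>0$, and since
$\nu(X)=\deg(\omega^d)$, the formula
\[
  \deg(\omega^d)\,\mu=\sum_{s\in S}\Bigl(\nu(\{s\})+\frac m{|S|}\Bigr)\delta_s
\]
defines a probability measure $\mu$ supported on $S$. Suppose that $\varphi$ solves
\eqref{eq:MA}. By Step~2, the function $\varphi-\psi$ attains its maximum at some
$s\in S$. Lemma~\ref{lem:comparison} then gives
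\[
  \nu(\{s\})+\frac m{|S|}=\MA_\omega(\varphi)(\{s\})\le\nu(\{s\}),
\]
a contradiction. \qed

\begin{remark}
Proposition~\ref{prop:zerosum} also applies with $\lfloor n/2\rfloor+1$ points in
place of $n-1$. So instead of (G), it suffices to assume that $Z$ has
two-dimensional image modulo every rational subspace of dimension at most $n/2$.
\end{remark}

\begin{thebibliography}{BMPS26}

\bibitem[APW26]{APW26}
O.~Amini, M.~Piquerez, and L.~Wu,
\emph{On solutions to tropical Monge--Amp\`ere equations},
arXiv:2610.25602 (2026).

\bibitem[AR10]{AR10}
L.~Allermann and J.~Rau,
\emph{First steps in tropical intersection theory},
Math. Z. \textbf{264} (2010), 633--670.

\bibitem[BBS22]{BBS22}
A.~M. Botero, J.~I. Burgos Gil, and M.~Sombra,
\emph{Convex analysis on polyhedral spaces},
Math. Z. \textbf{301} (2022), 1631--1674.

\bibitem[BFJ15]{BFJ15}
S.~Boucksom, C.~Favre, and M.~Jonsson,
\emph{Solution to a non-Archimedean Monge--Amp\`ere equation},
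J. Amer. Math. Soc. \textbf{28} (2015), 617--667.

\bibitem[BMPS26]{BMPS26}
A.~M. Botero, E.~Mazzon, and L.~Pille-Schneider,
\emph{Monge--Amp\`ere measures on balanced polyhedral spaces},
arXiv:2603.08664 (2026).

\bibitem[BT82]{BT82}
E.~Bedford and B.~A. Taylor,
\emph{A new capacity for plurisubharmonic functions},
Acta Math. \textbf{149} (1982), 1--40.

\bibitem[FS97]{FS97}
W.~Fulton and B.~Sturmfels,
\emph{Intersection theory on toric varieties},
Topology \textbf{36} (1997), 335--353.

\bibitem[JY16]{JY16}
A.~Jensen and J.~Yu,
\emph{Stable intersections of tropical varieties},
J. Algebraic Combin. \textbf{43} (2016), 101--128.

\bibitem[Kat12]{Kat12}
E.~Katz,
\emph{Tropical intersection theory from toric varieties},
Collect. Math. \textbf{63} (2012), 29--44.

\bibitem[Yau78]{Yau78}
S.-T. Yau,
\emph{On the Ricci curvature of a compact K\"ahler manifold and the complex
Monge--Amp\`ere equation, I},
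Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

\end{thebibliography}

\end{document}
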